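\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\card}[1]{\|#1\|_1}
\newcommand{\Oh}{{\cal O}}

\title{A simple linear-time $b$-{\sc Matching} algorithm\\ on bounded split-width graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Ducoffe and Popa: on graphs with $n$ vertices, $m$ edges and split-width at most $k$, $b$-{\sc Matching} can be solved in $\Oh((k\log^2 k)\cdot(m+n)\cdot\log\card{b})$-time.
Their proof determines how the optimum on one side of a split depends on the capacity of a marker vertex.
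We replace this analysis by one observation.
Since augmenting a matching never uncovers a vertex, some optimal solution covers as much as possible of the vertices of that side that have no neighbour across the split.
For such solutions, every additional edge inside the side leaves exactly two fewer units of capacity for the edges of the split.
The whole side can therefore be replaced by a triangle.

The resulting algorithm calls a general $b$-matching algorithm at most three times per split component, and it runs in $\Oh((k\log k)\cdot(m+n\log k))$-time.
This removes the factor $\log\card{b}$.
In particular, {\sc Maximum Matching} can be solved in linear time on bounded split-width graphs, which answers a question of [Ducoffe and Popa, 2018].
\end{abstract}

\section{Introduction}\label{sec:intro}

In the $b$-{\sc Matching} problem, each vertex $v$ of a graph has an integer capacity $b_v$.
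We must select as many edges as possible, repetitions being allowed, while using each vertex $v$ at most $b_v$ times.
When all capacities are one, this is {\sc Maximum Matching}.
Neither problem is known to be solvable in linear time, and so it is natural to ask which decompositions of the input make this possible.
The subject of this paper is {\em split decomposition}, which cuts a graph along complete bipartite edge-cuts.
The associated parameter is the {\em split-width}, and the graphs of split-width at most two are the distance-hereditary graphs.

Ducoffe and Popa~\cite[Theorem~1]{DP18} proved that $b$-{\sc Matching} can be solved in
\begin{equation}\label{eq:old}
\Oh((k\log^2 k)\cdot(m+n)\cdot\log\card{b})
\end{equation}
time on graphs of split-width at most $k$, where $\card{b}$ is the sum of the capacities.
Our purpose is to give a simpler proof of this result. The proof also yields a better bound.

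\subsection{Related work}

On general graphs, the classical bound for {\sc Maximum Matching} is $\Oh(m\sqrt n)$~\cite{MV80}, and a recent preprint gives a randomized algorithm running in $(n+m)^{1+o(1)}$-time~\cite{OAI26}.
For $b$-{\sc Matching}, with arbitrary capacities and edge weights, Gabow~\cite{Gab18} obtained a strongly polynomial bound that we recall in Lemma~\ref{lem:gabow}.
None of these bounds implies~\eqref{eq:old}, even for $k=2$.

\paragraph{\sc Fully Polynomial Parameterized Algorithms.}
Fomin et al.~\cite{FLPSW17} solved {\sc Maximum Matching} in quasi linear time on bounded treewidth graphs.
Coudert, Ducoffe and Popa~\cite{CDP18} solved it in $\Oh(k^4n+m)$-time on graphs of modular-width $k$, and they left open the case of split-width.
Kratsch and Nelles~\cite{KN18} simplified and improved the latter algorithm by compressing every module into three capacitated vertices.
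For $b$-{\sc Matching}, one of their bounds is $\Oh((k\log k)\cdot(m+n\log k))$, again with $k$ the modular-width.
We obtain the same bound for split-width, which is a more general parameter.
For the still more general clique-width, Ducoffe~\cite{Duc22} gave an almost linear-time {\sc Maximum Matching} algorithm that relies on the Tutte--Berge formula and Courcelle's theorem, and that takes a clique-width expression as part of its input.

\paragraph{\sc Split Decomposition.}
The closest work to ours is~\cite{DP18}, later published as~\cite{DP21}. We know of no other proof of~\eqref{eq:old}.
The proof in~\cite{DP18} has four parts.
\begin{enumerate}
\item Three lemmas on augmenting paths show that the optimum on one side of a split is essentially a piecewise linear function of the capacity of the marker vertex. The breakpoints are found by binary search.
\item This function is encoded by a module on three vertices, whose correctness is proved with a case analysis and auxiliary flows.
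\item The partial solutions are normalized so that a ``symmetry'' and a ``saturation'' property hold at all modules at once. This takes three rewriting rules, together with edge costs that make the rules terminate quickly.
\item The partial solutions are merged with a dedicated data structure, which is analysed with a potential function.
\end{enumerate}
The authors ask whether the logarithmic factor can be avoided for {\sc Maximum Matching} on bounded split-width graphs.
They treat distance-hereditary graphs by a different method in~\cite{DP18b}.

\subsection{Contributions}

\paragraph{Our approach.}
Consider one side $K$ of a split. Let $A$ be the set of its vertices that have neighbours on the other side, and let $B$ be the set of its other vertices.
A partial solution on $K$ matters only through its cardinality and the capacity that it leaves unused on $A$.
We do not describe the whole trade-off between these two numbers.
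We keep only the partial solutions that cover $B$ as much as possible.
Nothing is lost, because such a solution can be augmented to a global optimum without uncovering anything.
Once the coverage of $B$ is fixed, counting endpoints shows that the trade-off is a single line of slope $-2$.

This replaces the first part above, binary search included.
The gadget becomes a triangle attached to the marker vertex, and a direct computation shows that it is correct.
There is no normalization step, since we read only one integer from each triangle.
Merging is a single greedy pass over linked lists.

\paragraph{\sc Results.}
We solve $b$-{\sc Matching} in $\Oh((k\log k)\cdot(m+n\log k))$-time on graphs of split-width at most $k$ (Theorem~\ref{thm:main}).
This implies~\eqref{eq:old}, and it is linear for every fixed $k$.
We use three outside results, all of which are also used in~\cite{DP18}: Berge's lemma, Gabow's algorithm for general graphs, and the linear-time computation of split decomposition.

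Several ideas come from earlier work.
We owe to~\cite{DP18} the two traversals of the decomposition tree, the idea of summarizing a side by a constant-size gadget with two parameters, and the greedy pairing of capacities across a split.
A similar gadget is used for modules in~\cite{KN18}.
The fact that augmentation preserves covered vertices underlies the matching matroid of Edmonds and Fulkerson~\cite{EF65}.
Attaching loops or triangles so that a degree can vary in steps of two is a standard device in factor theory, see~\cite{LP86}.
Our contribution is the restriction to the solutions that cover $B$ best, and the proof that results from it.

\bigskip
Section~\ref{sec:prelim} fixes the notation and states the outside results.
The combinatorial observation is proved in Section~\ref{sec:side}, and the algorithm is given in Section~\ref{sec:algo}.
Section~\ref{sec:ccl} lists two remaining questions.

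\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
The input graph $G$ has $n$ vertices and $m$ edges.
We assume it to be connected, since its connected components can be treated separately.
As in~\cite{DP18}, an arithmetic operation takes unit time.

\subsection*{Split-width}

A {\em split} of a connected graph is a partition $(U,W)$ of its vertices, with $|U|,|W|\ge 2$, such that the edges between $U$ and $W$ form a complete bipartite graph.
To decompose along it, we take the subgraph induced by each side and add a {\em marker} vertex, adjacent to the vertices of that side that have a neighbour on the other side.
Repeating this operation gives a family of {\em split components}.
They are the nodes of a tree, whose edges correspond to the pairs of markers created together.
Every connected graph has a canonical decomposition in which each component is a clique, a star, or a graph with no split~\cite{Cun82}.
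This decomposition and its tree can be computed in $\Oh(n+m)$-time~\cite{Dah00,CMR12}.
The {\em split-width} $sw(G)$ is the least $k\ge2$ such that every component of it, other than the cliques and the stars, has at most $k$ vertices.

It is convenient to read the decomposition from the root down.
Let $G'$ and $K$ be disjoint graphs, let $u\in V(G')$ and let $\emptyset\ne A\subseteq V(K)$.
The {\em substitution} $G'[u\leftarrow(K,A)]$ is the union of $G'-u$ and $K$, together with all the edges between $A$ and $N_{G'}(u)$.

\begin{lemma}\label{lem:decomposition}
If $sw(G)\le k$, then in $\Oh(n+m)$-time we can compute disjoint graphs $K_1,\dots,K_s$ and, for $2\le i\le s$, nonempty sets $A_i\subseteq V(K_i)$ and distinct vertices $u_i\in V(K_{\pi(i)})$ with $\pi(i)<i$, such that the sequence
\[
G_1=K_1,\qquad G_i=G_{i-1}[u_i\leftarrow(K_i,A_i)]
\]
ends with $G_s=G$.
Moreover, $|V(K_i)|\le\max\{3,k\}$, $\ \sum_i|V(K_i)|\le 2n$ and $\sum_i|E(K_i)|\le m$.
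\end{lemma}

\begin{proof}
Compute the canonical decomposition.
Cut every larger clique or star into components of order three, by repeatedly splitting off two vertices (two leaves, in a star).
Root the tree and number the components so that the parent $\pi(i)$ of component $i$ comes before it.
Let $K_1$ be the root component.
For $i\ge2$, let $K_i$ be component $i$ without its marker towards the parent, let $A_i$ be the neighbourhood of that marker, and let $u_i$ be the corresponding marker in the parent.
The $i$th substitution undoes the decomposition along the tree edge between $\pi(i)$ and $i$.
Tree edges can be undone in any order (see~\cite[Section~2.2]{GP12}), so $G_s=G$.

Each substitution increases the number of vertices by $|V(K_i)|-1\ge1$. Hence $s\le n$ and $\sum_i|V(K_i)|=n+s-1\le 2n$.
Since $A_i\neq\emptyset$, it also increases the number of edges by at least $|E(K_i)|$.
\end{proof}

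From now on, the {\em markers} are $u_2,\dots,u_s$.
The other vertices of the graphs $K_i$ are the vertices of $G$, and we call them {\em real}.
Every vertex $a$ stands for a set $S(a)$ of real vertices: we put $S(v)=\{v\}$ if $v$ is real, and $S(u_i)=\bigcup_{a\in A_i}S(a)$.
Then
\begin{equation}\label{eq:join}
\text{if $aa'\in E(K_i)$, every vertex of $S(a)$ is adjacent in $G$ to every vertex of $S(a')$.}
\end{equation}
Indeed, this holds for all the edges of $G_i$, by downward induction on $i$.
It is trivial for $G_s$, and an edge of $G_{i-1}$ either remains in $G_i$, or has the form $u_ia'$ and is replaced by the edges $aa'$ with $a\in A_i$.

\subsection*{Matching problems}

Let $b$ assign a nonnegative integer capacity to each vertex of a graph $G$.
For $x:E(G)\to\mathbb N$, let $\deg_x(v)$ be the sum of $x_e$ over the edges $e$ at $v$.
We call $x$ a {\em $b$-matching} if $\deg_x(v)\le b_v$ for all $v$.
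Its {\em cardinality} is $\card{x}=\sum_e x_e$.
We write $\nu(G)$ for the largest cardinality of a $b$-matching, the capacities being clear from the context, and we call a $b$-matching {\em maximum} if it attains $\nu(G)$.
For a set $X$ of vertices, $b(X)$ and $\deg_x(X)$ denote sums over $X$.

\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[$b$-\textsc{Matching}]\
\begin{description}
\item[Input:] A graph $G$ with vertex capacities $b$.
\item[Output:] A $b$-matching $x$ with $\card{x}=\nu(G)$.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

\begin{lemma}[Berge~\cite{Ber57}]\label{lem:berge}
If a $b$-matching $x$ is not maximum, then there is a $b$-matching $x'$ with $\card{x'}=\card{x}+1$ and $\deg_{x'}(v)\ge\deg_x(v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by $b_v$ copies, and join two copies when their originals are adjacent.
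The $b$-matchings are exactly the projections of the matchings of this graph, with $\deg_x(v)$ counting the matched copies of $v$.
A matching that projects to $x$ is not maximum, so it has an augmenting path by Berge's lemma.
Augmenting along it adds one edge and leaves every matched vertex matched.
\end{proof}

\begin{lemma}[Gabow~\cite{Gab18}]\label{lem:gabow}
Given a graph with $n$ vertices and $m$ edges, capacities $b$ and real edge weights $\omega$, a $b$-matching $x$ that maximizes $\sum_e\omega_ex_e$ can be computed in $\Oh((n\log n)\cdot(m+n\log n))$-time.\footnote{Gabow states this for perfect $b$-matchings, where $\deg_x(v)=b_v$ for all $v$. To get our form, take two copies of the graph and join each vertex to its copy by an edge of weight zero. Every $b$-matching, used in both copies, extends to a perfect one. Hence an optimal perfect $b$-matching restricts to an optimal $b$-matching of each copy.}
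\end{lemma}

\section{Covering the interior of one side}\label{sec:side}

In this section we fix a graph $K$ with capacities $b$, and a set $A\subseteq V(K)$.
We call $B=V(K)\setminus A$ the {\em interior}.
The {\em slack} of a $b$-matching $y$ of $K$ is the capacity $b(A)-\deg_y(A)$ that it leaves unused on $A$.

\begin{definition}\label{def:good}
Let $\rho$ be the maximum of $\deg_y(B)$ over all $b$-matchings $y$ of $K$.
We call $y$ {\em good} if $\deg_y(B)=\rho$.
The {\em triple} $(r,p,q)$ of $(K,A)$ is defined as follows: $r$ is the least cardinality of a good $b$-matching, $p=b(A)+\rho-2r$, and $q=\nu(K)-r$.
\end{definition}

\begin{proposition}\label{prop:good}\
\begin{enumerate}
\item[(i)] The cardinalities of the good $b$-matchings are exactly the integers $r+j$ with $0\le j\le q$.
A good $b$-matching of cardinality $r+j$ has slack $p-2j$. In particular, $2q\le p\le b(A)$.
\item[(ii)] Suppose that $K$ is an induced subgraph of a graph $G$, with the same capacities, and that no vertex of $B$ has a neighbour outside $K$.
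Then some maximum $b$-matching of $G$ restricts to a good $b$-matching of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a good $b$-matching of cardinality $r$ and apply Lemma~\ref{lem:berge} repeatedly.
The total degree of $B$ never decreases.

For (i), we augment within $K$. The $b$-matching stays good, and its cardinality takes every value from $r$ to $\nu(K)=r+q$.
If $y$ is good and $\card{y}=r+j$, then $\deg_y(A)=2(r+j)-\rho$, so the slack of $y$ is $p-2j$.

For (ii), we augment within $G$ until we reach a maximum $b$-matching $x$.
We have $\deg_x(B)\ge\rho$, and all the edges at $B$ lie in $K$. Hence the restriction of $x$ to $K$ is good.
\end{proof}

\begin{lemma}\label{lem:compute}
The triple $(r,p,q)$ can be computed with two calls to Lemma~\ref{lem:gabow} on $K$.
Given $0\le j\le q$, a good $b$-matching of cardinality $r+j$ can be computed with one further call, on $K$ plus one vertex.
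\end{lemma}

\begin{proof}
Let $N=b(V(K))+1$, and give each edge $e$ the weight $N\cdot|e\cap B|-1$.
A $b$-matching $y$ has weight $N\deg_y(B)-\card{y}$, and $\card{y}<N$.
So one of maximum weight is good and has cardinality $r$. This gives $\rho$, $r$ and $p$.
A call with unit weights gives $\nu(K)$, hence $q$.

Given $j$, add a vertex $w$ of capacity $p-2j$ with neighbourhood $A$.
Every $b$-matching $x$ of the new graph satisfies
\[
\deg_x(B)\le\rho,\qquad \deg_x(A)\le b(A),\qquad \deg_x(w)\le p-2j,
\]
and the three left-hand sides add up to $2\card{x}$.
By Proposition~\ref{prop:good}(i), all three bounds can be attained at once: take a good $b$-matching of cardinality $r+j$ and match its slack to $w$.
Therefore every maximum $b$-matching of the new graph attains all three.
Its restriction to $K$ is good and has slack $p-2j$, so it has cardinality $r+j$.
\end{proof}

\section{The algorithm}\label{sec:algo}

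Going up the decomposition tree, we replace each side by a triangle, and we obtain an upper bound on $\nu(G)$.
Going down, we choose one good $b$-matching per component.
We then merge these into a $b$-matching of $G$ that meets the upper bound.

\subsection*{Reduction rule}

\begin{definition}\label{def:rule}
Let $G=G'[u\leftarrow(K,A)]$ have capacities $b$, and let $(r,p,q)$ be the triple of $(K,A)$.
The {\em reduced graph} $H$ is obtained from $G'$ by adding two {\em tips} $u',u''$ and the three edges of the triangle $uu'u''$.
We set $b_u=p$ and $b_{u'}=b_{u''}=q$. The other vertices keep their capacities.
\end{definition}

\begin{lemma}\label{lem:rule}
$\nu(G)\le\nu(H)+r-q$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:good}, some maximum $b$-matching $x$ of $G$ restricts to a good $b$-matching of $K$, of cardinality $r+j$ and slack $p-2j$ with $0\le j\le q$.
So $x$ puts at most $p-2j$ in total on the edges that leave $K$.
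Let $z$ agree with $x$ on $G'-u$, and set
\[
z_{uv}=\sum_{a\in A}x_{av}\ \ \text{for } v\in N_{G'}(u),\qquad z_{uu'}=z_{uu''}=j,\qquad z_{u'u''}=q-j.
\]
The vertices of $G'-u$ keep their degrees, $u$ has degree at most $p$, and the tips have degree $q$.
Thus $z$ is a $b$-matching of $H$, and $\card{z}=\nu(G)-(r+j)+(q+j)$.
\end{proof}

To go back from $H$ to $G$, we only need the following count.
Let $z$ be any assignment that respects the capacity $q$ of the two tips, and let $\sigma=z_{uu'}+z_{uu''}$.
Adding the constraints at the tips gives $\sigma+2z_{u'u''}\le 2q$.
Hence the integer $j=\lfloor\sigma/2\rfloor$ satisfies
\begin{equation}\label{eq:triangle}
0\le j\le q\qquad\text{and}\qquad z_{uu'}+z_{uu''}+z_{u'u''}\le q+j .
\end{equation}

\subsection*{Merging the partial solutions}

We use the notation of Lemma~\ref{lem:decomposition}.
The next lemma says that partial solutions can be merged as soon as every component leaves enough slack for its marker in the parent.

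\begin{lemma}\label{lem:merge}
Let $c$ assign capacities to the vertices of all the graphs $K_i$, with $c_v=b_v$ for every real vertex $v$.
For each $i$, let $y^i$ be a $c$-matching of $K_i$, and suppose that
\[
c_{u_i}\le c(A_i)-\deg_{y^i}(A_i)\qquad\text{for } 2\le i\le s.
\]
Then a $b$-matching $x$ of $G$ with $\card{x}=\sum_i\card{y^i}$ can be computed in $\Oh(n+m)$-time.
\end{lemma}

\begin{proof}
Start with $x=0$, and maintain the {\em residual} $b_v-\deg_x(v)$ of every real vertex $v$.
Each vertex $a$ will receive a linked list $L(a)$ of vertices of $S(a)$, and no real vertex is ever in two lists at once.
The {\em supply} of a list is the sum of the residuals of its members.
For a real vertex $v$, we start with $L(v)=(v)$.
We process $K_s,\dots,K_1$ in this order.
The invariant is that, when we reach $K_i$, the list of each $a\in V(K_i)$ has supply at least $c_a$.

For each edge $aa'$ of $K_i$, set $d=y^i_{aa'}$ and repeat the following while $d>0$.
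Let $v$ and $v'$ be the first members of $L(a)$ and $L(a')$. They are adjacent in $G$ by~\eqref{eq:join}.
Let $\delta$ be the minimum of $d$ and their two residuals.
Add $\delta$ to $x_{vv'}$, subtract $\delta$ from $d$, and delete $v$ or $v'$ from its list if its residual is now zero.

The edge $aa'$ adds exactly $y^i_{aa'}$ to $\card{x}$, and takes the same amount from the supplies of $L(a)$ and $L(a')$.
Since $\deg_{y^i}(a)\le c_a$, no list runs out while it is needed, and $L(a)$ ends with supply at least $c_a-\deg_{y^i}(a)$.
If $i\ge2$, we then concatenate the lists $L(a)$, $a\in A_i$, into $L(u_i)$.
By the hypothesis, this list has supply at least $c_{u_i}$. It is not touched until we reach $K_{\pi(i)}$, so the invariant is maintained.

Residuals never become negative, so $x$ is a $b$-matching.
Every iteration finishes an edge of some $K_i$ or deletes a real vertex for good. Hence there are at most $m+n$ iterations.
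Each takes constant time if we record $x$ as a list of entries $(v,v',\delta)$, to be radix sorted at the end.
There are also at most $2n$ concatenations, each taking constant time.
\end{proof}

\subsection*{Main result}

\begin{theorem}\label{thm:main}
On graphs $G$ with $sw(G)\le k$, $b$-{\sc Matching} can be solved in time
\[
\Oh((k\log k)\cdot(m+n\log k)).
\]
In particular, it can be solved in $\Oh((k\log^2k)\cdot(m+n)\cdot\log\card{b})$-time.\footnote{Here $\card{b}\ge2$, as otherwise the zero $b$-matching is maximum.}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:decomposition}, and then make three passes.

\medskip\noindent{\bf First pass (upwards).}
For $i=s,\dots,1$, let $H_i$ be $K_i$ with a triangle $u_hu_h'u_h''$ attached to each of its markers $u_h$.
We set $b_{u_h}=p_h$ and $b_{u_h'}=b_{u_h''}=q_h$. These numbers are already known, since $h>i$.
If $i\ge2$, we compute the triple $(r_i,p_i,q_i)$ of $(H_i,A_i)$ by Lemma~\ref{lem:compute}.

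For the analysis, let $G_i^+$ be $G_i$ with these triangles and capacities at all of its markers.
Thus $G_s^+=G$ and $G_1^+=H_1$.
For $i\geq 2$ we have $G_i^+=G'[u_i\leftarrow(H_i,A_i)]$, where $G'=G_{i-1}^+-\{u_i',u_i''\}$, and the corresponding reduced graph is $G_{i-1}^+$.
Applying Lemma~\ref{lem:rule} for every $i\ge 2$, we get
\begin{equation}\label{eq:upper}
\nu(G)\le\nu(H_1)+\sum_{i\ge2}(r_i-q_i).
\end{equation}

\medskip\noindent{\bf Second pass (downwards).}
Compute a maximum $b$-matching $z^1$ of $H_1$.
For $i=2,\dots,s$, let $\sigma_i$ be the total that $z^{\pi(i)}$ puts on the edges $u_iu_i'$ and $u_iu_i''$, and let $j_i=\lfloor\sigma_i/2\rfloor$.
By~\eqref{eq:triangle}, $0\le j_i\le q_i$.
Using Lemma~\ref{lem:compute}, compute a good $b$-matching $z^i$ for $(H_i,A_i)$ of cardinality $r_i+j_i$. Its slack is $p_i-2j_i$.

\medskip\noindent{\bf Third pass (merging).}
Let $y^i$ be the restriction of $z^i$ to $K_i$.
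Set $c_v=b_v$ for every real vertex $v$, and $c_{u_i}=p_i-2j_i$ for every marker $u_i$.
For all $a\in V(K_i)$ we have
\[
c_a-\deg_{y^i}(a)\ \ge\ b_a-\deg_{z^i}(a)\ \ge\ 0 .
\]
Indeed, the first two expressions are equal if $a$ is real, and their difference is $\sigma_h-2j_h\ge0$ if $a=u_h$.
So $y^i$ is a $c$-matching.
For $i\ge2$, summing over $a\in A_i$ gives $c(A_i)-\deg_{y^i}(A_i)\ge p_i-2j_i=c_{u_i}$.
Lemma~\ref{lem:merge} therefore produces a $b$-matching $x$ of $G$ with $\card{x}=\sum_i\card{y^i}$.
By~\eqref{eq:triangle}, we lost at most $q_i+j_i$ by discarding the triangle at $u_i$. Hence
\[
\card{x}\ \ge\ \nu(H_1)+\sum_{i\ge2}(r_i+j_i)-\sum_{i\ge2}(q_i+j_i)\ =\ \nu(H_1)+\sum_{i\ge2}(r_i-q_i),
\]
and $x$ is maximum by~\eqref{eq:upper}.

\medskip\noindent{\bf Running time.}
Let $n_i=|V(K_i)|\le\max\{3,k\}$ and $m_i=|E(K_i)|$.
For each $i$, we call Lemma~\ref{lem:gabow} at most three times, on graphs with at most $3n_i+1$ vertices and $m_i+4n_i$ edges.
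This takes $\Oh((k\log k)\cdot(m_i+n_i\log k))$-time.
We have $\sum_in_i\le2n$ and $\sum_im_i\le m$, and all the other steps take linear time. The bound follows.

Finally, the numbers stay small.
From $2q_i\le p_i\le b(A_i)$ we get $p_i\le b(S(u_i))$, by downward induction on $i$.
The sets $S(a)$, $a\in V(K_i)$, are disjoint, so $H_i$ has total capacity at most $2\card{b}$.
Hence all the capacities and weights that we pass to Lemma~\ref{lem:gabow} are in $\Oh(\card{b})$.
\end{proof}

\begin{corollary}
For every fixed $k$, both $b$-{\sc Matching} and {\sc Maximum Matching} can be solved in $\Oh(n+m)$-time on graphs of split-width at most $k$, and in particular on distance-hereditary graphs.
\end{corollary}

\section{Open questions}\label{sec:ccl}

Ducoffe and Popa~\cite{DP18} also ask about the version of the problem with edge weights.
Our argument does not extend to it: an augmentation may decrease the weight, and the edges of a split are no longer interchangeable.

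The other question concerns the dependence on $k$, which comes only from the calls to Lemma~\ref{lem:gabow}.
In view of~\cite{OAI26}, can {\sc Maximum Matching} be solved in $k^{o(1)}\cdot(n+m)$-time on graphs of split-width $k$?
Even when $b\equiv1$, the capacities of our markers can be much larger than $k$, so an algorithm for ordinary matchings cannot be used directly on the components.

\small
\begin{thebibliography}{99}

\bibitem{Ber57}
C.~Berge.
Two theorems in graph theory.
{\em Proc. Nat. Acad. Sci. USA}, 43:842--844, 1957.

\bibitem{CMR12}
P.~Charbit, F.~de~Montgolfier, and M.~Raffinot.
Linear time split decomposition revisited.
{\em SIAM J. Discrete Math.}, 26(2):499--514, 2012. arXiv:0902.1700.

\bibitem{CDP18}
D.~Coudert, G.~Ducoffe, and A.~Popa.
Fully polynomial FPT algorithms for some classes of bounded clique-width graphs.
In {\em SODA}, 2018. arXiv:1707.05016.

\bibitem{Cun82}
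W.~H. Cunningham.
Decomposition of directed graphs.
{\em SIAM J. Algebraic Discrete Methods}, 3(2):214--228, 1982.

\bibitem{Dah00}
E.~Dahlhaus.
Parallel algorithms for hierarchical clustering and applications to split decomposition and parity graph recognition.
{\em J. Algorithms}, 36(2):205--240, 2000.

\bibitem{Duc22}
G.~Ducoffe.
Maximum matching in almost linear time on graphs of bounded clique-width.
{\em Algorithmica}, 2022. Conference version in {\em IPEC}, LIPIcs 214, article 15, 2021.

\bibitem{DP18}
G.~Ducoffe and A.~Popa.
A quasi linear-time $b$-Matching algorithm on distance-hereditary graphs and bounded split-width graphs.
arXiv:1804.09393, 2018.

\bibitem{DP18b}
G.~Ducoffe and A.~Popa.
The use of a pruned modular decomposition for Maximum Matching algorithms on some graph classes.
arXiv:1804.09407, 2018.

\bibitem{DP21}
G.~Ducoffe and A.~Popa.
The $b$-Matching problem in distance-hereditary graphs and beyond.
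{\em Discrete Appl. Math.}, 305, 2021. Conference version in {\em ISAAC}, LIPIcs 123, article 30, 2018.

\bibitem{EF65}
J.~Edmonds and D.~R. Fulkerson.
Transversals and matroid partition.
{\em J. Res. Nat. Bur. Standards}, 69B:147--153, 1965.

\bibitem{FLPSW17}
F.~V. Fomin, D.~Lokshtanov, M.~Pilipczuk, S.~Saurabh, and M.~Wrochna.
Fully polynomial-time parameterized computations for graphs and matrices of low treewidth.
In {\em SODA}, 2017.

\bibitem{Gab18}
H.~N. Gabow.
Data structures for weighted matching and extensions to $b$-matching and $f$-factors.
{\em ACM Trans. Algorithms}, 14(3), 2018. arXiv:1611.07541.

\bibitem{GP12}
E.~Gioan and C.~Paul.
Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs.
{\em Discrete Appl. Math.}, 160(6):708--733, 2012. arXiv:0810.1823.

\bibitem{KN18}
S.~Kratsch and F.~Nelles.
Efficient and adaptive parameterized algorithms on modular decompositions.
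In {\em ESA}, 2018. arXiv:1804.10173.

\bibitem{LP86}
L.~Lov\'asz and M.~D. Plummer.
{\em Matching Theory}. North-Holland, 1986.

\bibitem{MV80}
S.~Micali and V.~V. Vazirani.
An $O(\sqrt{|V|}\cdot|E|)$ algorithm for finding maximum matching in general graphs.
In {\em FOCS}, pages 17--27, 1980.

\bibitem{OAI26}
OpenAI.
Almost-linear-time maximum-cardinality matching in general graphs.
Preprint, \url{https://github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
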